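\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Schubert problems in a finite factor]{Schubert intersection problems of arbitrary multiplicity in a finite factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Schubert intersection problem with nonzero Littlewood-Richardson coefficient can be solved, with an arbitrarily small loss in the dimensions of the intersections, for generic flags in any Connes embeddable II$_1$ factor. For freely independent flags, such solutions exist in the factor they generate if and only if the coefficient is nonzero. The main tool is an implicit function theorem for the rank metric, valid in every II$_1$ factor.
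\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n>r\ge1$ and a factor $\cA$ of type II$_1$, with trace normalized by $\tau(1)=n$. A \emph{flag} in $\cA$ is a chain of projections
\[
\cE=\{0=E_0<E_1<\cdots<E_n=1\},\qquad\tau(E_j)=j.
\]
A flag and a set $I=\{i_1<\cdots<i_r\}\subset\{1,\dots,n\}$ determine the Schubert variety $\mathfrak S(\cE,I)$, consisting of the projections $P\in\cA$ such that $\tau(P)=r$ and $\tau(P\wedge E_{i_\ell})\ge\ell$ for $\ell=1,\dots,r$. Throughout, $I,J,K$ are sets of cardinality $r$ with
\begin{equation}\label{eq:dim}
\sum_{\ell=1}^r(i_\ell+j_\ell+k_\ell-3\ell)=2r(n-r),
\end{equation}
and a \emph{solution} for the flags $\cE,\cF,\cG$ is an element of
\[
\mathfrak S(\cE,I)\cap\mathfrak S(\cF,J)\cap\mathfrak S(\cG,K).
\]
In $M_n(\mathbb C)$, the Littlewood-Richardson coefficient $c_{IJK}$ counts the solutions for generic flags. The projections of a II$_1$ factor do not form a compact space, and no such count is available.

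Bercovici, Collins, Dykema, Li and Timotin \cite{bcdlt} proved that solutions exist in $\cA$ when $c_{IJK}=1$, and that a lattice polynomial produces one for generic flags. The reductions of \cite{blt} extend their procedure to other problems, but they preserve $c_{IJK}$ and so cannot finish the job when $c_{IJK}>1$. The first problem that they leave untouched is $I=J=K=\{2,4,6\}$, $n=6$. It amounts to finding, for an operator $T$ in a II$_1$ factor, an invariant projection of half the total trace \cite[Section 7]{bcdlt}. Collins and Dykema \cite{cd} solved it approximately, and Haagerup and Schultz \cite{hs} constructed invariant projections for a large class of operators. By recent results of OpenAI \cite{oai} and Chan \cite{chan}, however, every II$_1$ factor with separable predual contains an operator with no nontrivial invariant projection. The theorem of \cite{bcdlt} is therefore false for $c_{IJK}=2$.

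The failure in this example is slight. If $q$ is a projection of trace $\eps$ and $p$ is the join of the ranges of $q,Tq,\dots,T^kq$, then $(1-p)Tp$ has rank at most $\eps$, however large $k$ is. This suggests the following definition. An \emph{$\eps$-solution} is a projection $P\in\cA$ such that $\tau(P)=r$ and
\[
\tau(P\wedge E_{i_\ell}),\ \tau(P\wedge F_{j_\ell}),\ \tau(P\wedge G_{k_\ell})\ \ge\ \ell-\eps,\qquad\ell=1,\dots,r.
\]
These are conditions on actual intersections. They do not follow from $P$ being close to the three Schubert varieties, since two projections can be arbitrarily close in norm and have zero intersection.

In this paper we construct $\eps$-solutions for every positive value of $c_{IJK}$. Call a factor \emph{embeddable} if its subalgebras with separable predual embed in an ultrapower of the hyperfinite II$_1$ factor. The results are as follows.
\begin{enumerate}
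\item If $\cA$ is embeddable and $c_{IJK}>0$, then the triples of flags that have an $\eps$-solution contain a set which is open and dense for the operator norm. This is the notion of genericity used in \cite{bcdlt}. Hence a dense $G_\delta$ of triples have $\eps$-solutions for all $\eps>0$ (Theorem \ref{thm:generic}).
\item If $\cA$ is generated by three freely independent flags, or more generally by three flags with finite orbital free entropy, then these flags have $\eps$-solutions for all $\eps>0$ if and only if $c_{IJK}>0$ (Theorem \ref{thm:free}).
\item In any II$_1$ factor, an approximate solution of a system of polynomial equations, at which the Jacobian is nondegenerate, can be corrected so that the error has arbitrarily small rank (Theorem \ref{thm:ift}).
\end{enumerate}
Here is a concrete consequence of the method. Let $x_1,\dots,x_m$, $m\ge2$, be free circular elements, and look in the factor they generate for projections $p,q$ of normalized trace $a$ with $px_iq=0$ for all $i$. Taking any $q$ and solving for $p$ works when $a\le1/(m+1)$. We show that the true threshold is $2/(m+2)$.

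Three questions are not settled here: whether $\eps$ can be taken to be $0$ in (2), whether (1) holds for all triples of flags, and whether it holds without embeddability.

The proof of (3) is a Newton iteration in which each step discards projections of small trace, placed in free position by a theorem of Popa \cite{popa}. To obtain a point from which to start it, we take a matrix problem with a known solution and let problem and solution evolve together by Brownian motion. Following a planted solution through the incidence variety is an idea from numerical analysis; see \cite{bp}. The approximation of matrix evolutions by polynomials independent of the dimension is in the spirit of \cite{jekel}. The remaining ingredient of (2) is an analogue of Kleiman's transversality theorem \cite{kleiman}.

Section 2 translates the problem into the language of quivers and defines its Jacobian. The implicit function theorem is proved in Section 3. In Section 4 we construct nondegenerate solutions in an ultrapower, and in Section 5 we show that finite entropy makes all such solutions nondegenerate. These results are combined in Section 6. Section 7 treats the two examples mentioned above.

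\section{Subrepresentations and Their Jacobians}

Let $\cN$ be a finite factor with $\tau(1)=1$. We extend $\tau$ to square matrices over $\cN$ by summing the diagonal, so that we may write $\cA=M_n(\cN)$. For a rectangular matrix $x$, put $\|x\|_2^2=\tau(x^*x)$ and let $\rk x$ be the trace of the range projection. For a tuple of matrices we add these quantities, and $\|\cdot\|$ is the largest of the operator norms. The algebra $M_N(\mathbb C)$, with normalized trace, is denoted by $M_N$.

Set $\cN^e=\cN\bar\otimes\cN^{\rm op}$, and write $\tau$ for its trace as well. We identify the map $x\mapsto\sum a_ixb_i$, given by a finite sum, with $\sum a_i\otimes b_i\in\cN^e$. For a matrix $D$ over $\cN^e$ and $s>0$, define
\[
\nu(D,s)=\tau\big(1_{[0,s^2)}(DD^*)\big).
\]
The limit $\nu(D,0+)$ is the dimension of $\ker D^*$. When $\cN=M_N$, the number $N^2\nu(D,s)$ counts the eigenvalues of $DD^*$ below $s^2$. If a bounded sequence $D_k$ converges in distribution to $D$ along an ultrafilter $\omega$, then
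\begin{equation}\label{eq:nu}
\nu(D,s)\le\lim_\omega\nu(D_k,s)\le\nu(D,2s).
\end{equation}
This applies when the entries are fixed finite sums of elementary tensors whose factors converge in joint $*$-distribution.

We fix a free ultrafilter $\omega$ on $\mathbb N$, and use two facts about tracial ultraproducts. The first is the \emph{diagonal argument}: if $x$ is a tuple in an ultraproduct and $(y_j)$ is a bounded sequence of tuples in it, then each limit point of the distributions of $(x,y_j)$ is the distribution of some $(x,y)$. The second is \emph{Popa's theorem} \cite{popa}: if $\cN$ is a II$_1$ factor, $\cB\subset\cN^\omega$ and $\mathcal P$ have separable preduals, and $\mathcal P$ is embeddable, then the inclusion of $\cB$ extends to a trace preserving embedding of $\cB*\mathcal P$ in $\cN^\omega$.

Consider a finite quiver without oriented cycles, with arrows $a:ta\to ha$, and dimension vectors $\alpha=\beta+\gamma$. A \emph{representation} over $\cN$ is a tuple $X=(X_a)$, where $X_a$ is an $\alpha_{ha}\times\alpha_{ta}$ matrix over $\cN$. Isomorphisms are given by invertible matrices over $\cN$ at the vertices. Let $\Gr(\cN)$ be the set of tuples $p=(p_v)$ of projections $p_v\in M_{\alpha_v}(\cN)$ with $\tau(p_v)=\beta_v$. Such a tuple is a \emph{subrepresentation} of $X$ if
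\[
\Phi(X,p)=(p_{ha}^\perp X_ap_{ta})_a
\]
vanishes. Given any $p\in\Gr(\cN)$, we can conjugate by unitaries so that
\[
p_v=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad X_a=\begin{pmatrix}W_a&V_a\\ \Phi_a&U_a\end{pmatrix}.
\]
Let $z_v$ be $\gamma_v\times\beta_v$ matrices, and let $p(z)$ consist of the projections onto their graphs. Up to invertible factors, the components of $\Phi(X,p(z))$ are
\begin{equation}\label{eq:chart}
\Phi_a+U_az_{ta}-z_{ha}W_a-z_{ha}V_az_{ta}.
\end{equation}
The linear part $z\mapsto(U_az_{ta}-z_{ha}W_a)_a$ is the \emph{Jacobian} $D(X,p)$. It is a $d'\times d$ matrix over $\cN^e$, defined up to unitary factors, where
\[
d=\sum_v\beta_v\gamma_v,\qquad d'=\sum_a\beta_{ta}\gamma_{ha}.
\]
A subrepresentation is \emph{regular} if $\nu(D(X,p),0+)=0$. An isomorphism of representations replaces $W$ and $U$ by isomorphic representations. It thus multiplies the Jacobian on both sides by invertible matrices, and preserves regularity.

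We call $(\beta,\gamma)$ \emph{feasible} if some representation over $\mathbb C$ has a regular subrepresentation. Write $\langle\beta,\gamma\rangle=d-d'$. Schofield \cite[Theorems 3.3 and 5.4]{scho} proved that feasibility is equivalent to each of the following conditions.
\begin{enumerate}
\item[(a)] Every complex representation of dimension $\alpha$ (equivalently, a generic one) has a subrepresentation of dimension $\beta$.
\item[(b)] We have $\langle\beta',\gamma\rangle\ge0$ whenever $(\beta',\beta-\beta')$ is feasible.
\end{enumerate}

\begin{lem}\label{lem:infeasible}
If $(\beta,\gamma)$ is not feasible, then $\nu(D(X,p),0+)\ge1$ for all $X$ and $p$ over $M_N$.
\end{lem}
\begin{proof}
Choose $\beta'$ violating (b). Tensoring with $\mathbb C^N$ shows that $(N\beta',N\beta-N\beta')$ is feasible, so the complex representation $W$ has a subrepresentation $W'$ of dimension $N\beta'$. The cokernel of $D(X,p)$ is ${\rm Ext}^1(W,U)$. It maps onto ${\rm Ext}^1(W',U)$, whose dimension is at least $-N^2\langle\beta',\gamma\rangle\ge N^2$.
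\end{proof}

The quiver for three flags has three arms $1\to2\to\cdots\to n$ which share only the vertex $n$. We set $\alpha_j=j$. On the first arm $\beta_j$ is the cardinality of $I\cap\{1,\dots,j\}$, and on the other two we use $J$ and $K$. The first arm contributes
\[
\sum_{j<n}\beta_j(\gamma_j-\gamma_{j+1})=-\sum_{\ell=1}^r(n-r-i_\ell+\ell)
\]
to $d-d'$, and the vertex $n$ contributes $r(n-r)$. Thus \eqref{eq:dim} says that $d=d'$.

Call a representation of this quiver \emph{injective} if every $X_a$ is bounded below. It then \emph{spans} three flags: $E_j$ is the range projection of the product of the arrows from $j$ to $n$ on the first arm, and likewise for $F_j$ and $G_j$. Every triple of flags is spanned by a representation consisting of isometries, and injective representations spanning the same flags are isomorphic. If $p$ is a subrepresentation, then $p_n$ is a solution. Conversely, a solution $P$ gives a subrepresentation once we choose increasing projections of trace $\beta_j$ under $P\wedge E_j$, and similarly on the other arms. By (a), the pair $(\beta,\gamma)$ is feasible exactly when $c_{IJK}>0$.

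\section{An Implicit Function Theorem}

In this section $\cN$ is an arbitrary II$_1$ factor. A \emph{system of size $\kappa$} is a tuple $f=(f_1,\dots,f_l)$ of expressions in $z=(z_1,\dots,z_k)$, with $k,l\le\kappa$, in which each $f_i$ is a sum of at most $\kappa$ monomials
\[
c_0z_{j_1}c_1\cdots z_{j_m}c_m,\qquad 0\le m\le\kappa,\quad c_0,\dots,c_m\in\cN\text{ of norm at most }\kappa.
\]
Its derivative $D(z)$ is an $l\times k$ matrix over $\cN^e$.

\begin{thm}\label{thm:ift}
Given $\kappa$ and $\eps>0$, there is $\theta>0$, and for each $s\in(0,1]$ there is $\delta>0$, with the following property. If $f$ is a system of size $\kappa$ over a II$_1$ factor $\cN$, and
\[
\|f(0)\|_2<\delta,\qquad\nu(D(0),s)\le\theta,
\]
then there is $z\in\cN^k$ such that $\|z\|<\eps$ and $\rk f_i(z)<\eps$ for all $i$.
\end{thm}

One cannot ask for $f(z)=0$. If $a$ is selfadjoint with diffuse spectrum, then $a\otimes1-1\otimes a$ has no kernel, but $az-za$ is never a nonzero scalar. This example shows both obstacles to Newton's method. The Jacobian need not have a spectral gap, and the hypothesis concerns its action on $L^2(\cN^e)$, whereas the equations must be solved in $\cN$. The next lemma deals with the first obstacle.

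\begin{lem}\label{lem:gap}
Let $\cB$ be a tracial von Neumann algebra, and let $\cB'$ be generated by $\cB$ and a projection $e$ of trace $\eta\in(0,1)$ which is free from $\cB$. Let $\Pi\in M_l(\cB^e)$ be a projection with $\tau(\Pi)\le\eta^2$. There is a projection $q\in\cB$ such that $\tau(q)\le4l\eta$ and
\[
\|(1-\Pi)\xi\|\ge\tfrac12\sqrt\eta\,\|\xi\|
\]
for every $\xi\in L^2(\cB'^e)^l$ in the range of $e^\perp\otimes q^\perp$.
\end{lem}
\begin{proof}
Apply $\tau\otimes{\rm id}$ to the entries of $\Pi$ to obtain a positive matrix $\mu=(\mu_{ij})$ over $\cB^{\rm op}$. Let $q$ be the spectral projection of $\sum_i\mu_{ii}$ for the interval $(\eta/4l,\infty)$. Then $\tau(q)\le4l\eta$, and
\[
\|q^\perp\mu q^\perp\|\le\sum_i\|q^\perp\mu_{ii}q^\perp\|\le\eta/4.
\]
Let $H\subset L^2(\cB')$ be the closed span of $1$ and of the reduced words that begin with a centered element of $\cB$. Then $L^2(\cB')=H\oplus(e-\eta)H$. Denote by $\pi$ the projection onto the second summand. Each vector in the range of $e^\perp$ has the form
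\[
\xi=e^\perp\zeta=(1-\eta)\zeta-(e-\eta)\zeta,\qquad\zeta\in H,
\]
and hence $\|\pi\xi\|^2=\eta\|\xi\|^2$. Moreover, $\pi b\pi=\tau(b)\pi$ for $b\in\cB$. It follows that
\[
\|(\pi\otimes q^\perp)\Pi\|^2=\|\pi\otimes q^\perp\mu q^\perp\|\le\eta/4.
\]
For $\xi$ as in the statement, we conclude that
\[
\sqrt\eta\,\|\xi\|=\|(\pi\otimes q^\perp)\xi\|\le\tfrac12\sqrt\eta\,\|\xi\|+\|(1-\Pi)\xi\|.\qedhere
\]
\end{proof}

We will work with the compressed equations $Lf_i(z)R=0$, where $L$ and $R$ are projections. Denote by $\nu_{L,R}(D,s)$ the trace of the spectral projection for $[0,s^2)$ of $(L\otimes R)DD^*(L\otimes R)$, computed in the corner determined by $L\otimes R$. It equals $\nu((L\otimes R)D,s)-l(1-\tau(L)\tau(R))$, so \eqref{eq:nu} holds for it too.

\begin{lem}\label{lem:step}
There is $C=C(\kappa)\ge1$ with the following property. Let $\eta\in(0,1)$, $s\in(0,1]$, $\|z\|\le1$, and assume that
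\[
\|Lf(z)R\|_2<\rho,\qquad\nu_{L,R}(D(z),s)\le\eta^2.
\]
Put $t=2\rho/(s\eta^{3/2})$ and $s'=s\sqrt\eta/8$, and assume that $Ct\le s'$. Then there are $z'\in\cN^k$ and projections $L'\le L$, $R'\le R$ in $\cN$ such that
\begin{gather*}
\|z'-z\|\le t,\qquad\tau(L-L')+\tau(R-R')<C\eta,\\
\|L'f(z')R'\|_2<Ct^2,\qquad\nu_{L',R'}(D(z'),s')\le\eta^2/4.
\end{gather*}
\end{lem}
\begin{proof}
We first find these elements in $\cN^\omega$. Write $D=D(z)$, and let $\cB$ be generated by $z$, $L$, $R$ and the coefficients of $f$. Let $\Pi$ be the spectral projection whose trace is $\nu_{L,R}(D,s)$. By Popa's theorem there is a projection $e\in\cN^\omega$ of trace $\eta$, free from $\cB$. With $\cB'$ and $q$ as in Lemma \ref{lem:gap}, set $L_1=L\wedge e^\perp$ and $R_1=R\wedge q^\perp$. For $\xi$ in the range of $L_1\otimes R_1$ we have $\|D^*\xi\|\ge s\|(1-\Pi)\xi\|\ge4s'\|\xi\|$. In other words,
\begin{equation}\label{eq:gap}
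(L_1\otimes R_1)DD^*(L_1\otimes R_1)\ge(4s')^2\,L_1\otimes R_1.
\end{equation}
Hence there is $\zeta\in L^2(\cB'^e)^k$ such that
\[
(L_1\otimes R_1)D\zeta=-\big(L_1f_i(z)R\otimes R_1\big)_{i=1}^l,\qquad\|\zeta\|\le\frac{\rho}{4s'}.
\]

Next choose a projection $e'\in\cN^\omega$ of trace $\eta$, free from $\cB'$. The element $1-e'/\eta$ is centered and has variance $(1-\eta)/\eta$. By freeness, the formula
\[
\Theta(x\otimes y)=x(1-e'/\eta)y
\]
defines a $\cB'$-bimodule map $L^2(\cB'^e)\to L^2(\cN^\omega)$ of norm at most $\eta^{-1/2}$. The tuple $y=\Theta\zeta$ satisfies $\|y\|_2\le t\sqrt\eta$ and
\[
L_1(Dy)_iR_1=-L_1f_i(z)R(1-e'/\eta)R_1.
\]
Multiplication on the right by $R'=R_1\wedge e'^\perp$ gives $L_1(f(z)+Dy)R'=0$.

Write $y=y'+y''$, where $y'_j=y_j1_{[0,t]}(|y_j|)$. Then $\|y'\|\le t$ and $\rk y''\le\eta$, so that $\rk(Dy'')$ is at most a constant times $\eta$. Let $L'$ be the largest projection under $L_1$ that annihilates every $(Dy'')_i$, and put $z'=z+y'$. We have
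\[
L'(f(z)+Dy')R'=0.
\]
For suitable $C$, Taylor's formula now yields $\|L'f(z')R'\|_2<Ct^2$ and $\|D(z')-D\|\le Ct\le s'$, and the trace removed from $L$ and $R$ is less than $C\eta$. By \eqref{eq:gap}, $\nu_{L',R'}(D(z'),2s')=0$.

Finally, represent $y'$ by a sequence of tuples of norm at most $t$, and $L',R'$ by sequences of projections under $L,R$. By \eqref{eq:nu}, $\omega$-almost every term has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ift}]
Choose $\eta_0\in(0,1)$ with $2C\eta_0<\eps$, and set $\theta=\eta_0^2$. Starting from $s_0=s$ and $\rho_0=\delta$, define
\[
\eta_j=2^{-j}\eta_0,\qquad s_{j+1}=s_j\sqrt{\eta_j}/8,\qquad t_j=\frac{2\rho_j}{s_j\eta_j^{3/2}},\qquad\rho_{j+1}=Ct_j^2.
\]
Then $\rho_{j+1}=A_j\rho_j^2$, where $A_j\ge1$ does not depend on $\delta$ and $\log A_j=O(j^2)$. The product $A=\prod_jA_j^{2^{-j-1}}$ is finite, and $\rho_j\le(A\delta)^{2^j}$. For small $\delta$ we therefore have $Ct_j\le s_{j+1}$ for all $j$, and $\sum_jt_j<\min\{\eps,1\}$.

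Apply Lemma \ref{lem:step} repeatedly, beginning with $z=0$ and $L=R=1$. The tuples converge in norm to some $z$ with $\|z\|<\eps$. The projections decrease to limits $L,R$ such that $Lf(z)R=0$, whence
\[
\rk f_i(z)\le\tau(L^\perp)+\tau(R^\perp)\le2C\eta_0<\eps.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lift}
Let $(X^{(k)})$ be a bounded sequence of representations over $\cN$, and assume that the representation it defines over $\cN^\omega$ has a regular subrepresentation. Given $\eps>0$, for $\omega$-almost every $k$ there is $p\in\Gr(\cN)$ with $\rk\Phi(X^{(k)},p)<\eps$.
\end{cor}
\begin{proof}
Represent the subrepresentation by $p^{(k)}\in\Gr(\cN)$, and consider the systems \eqref{eq:chart} for $(X^{(k)},p^{(k)})$. Their sizes are bounded, and their constant terms tend to zero in $\|\cdot\|_2$. By regularity and \eqref{eq:nu}, for each $\theta>0$ there is $s$ such that $\lim_\omega\nu(D(X^{(k)},p^{(k)}),s)<\theta$. Theorem \ref{thm:ift} applies.
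\end{proof}

\section{Brownian Motion on the Incidence Variety}

A representation will be called \emph{circular} if the entries of its matrices form a free family of standard circular elements. If $g=(g_a)$ is a tuple of invertible matrices, $g_a$ of size $\alpha_{ha}$, we write $gY=(g_aY_a)$.

\begin{prop}\label{prop:bm}
Assume that $(\beta,\gamma)$ is feasible and $d=d'$. Let $g$ be a tuple as above over an embeddable II$_1$ factor $\cN$, and let $\Gamma$ be a circular representation over $\cN^\omega$ whose entries are free from those of $g$. For every $\delta>0$ there is a representation $Y$ over $\cN^\omega$ such that $\|Y\|\le\delta$ and $g(\Gamma+Y)$ has a regular subrepresentation.
\end{prop}
\begin{proof}
Along a sequence $N\to\infty$, choose tuples over $M_N$, bounded together with their inverses, whose entries converge in distribution to those of $g$. We denote them by $g$ as well. Spaces of matrices over $M_N$ are given the Euclidean norm $N\|\cdot\|_2$ and the associated Lebesgue measure. With this choice, the scalar entries of a standard complex Brownian motion have variance $t/N$ at time $t$, and a $\|\cdot\|_2$-ball of fixed radius has volume $e^{O(N^2)}$. We fix a parameter $\sigma\in(0,1/4)$. The letter $C$ denotes constants which may depend on the quiver data, $g$ and $\delta$, but not on $N$ or $\sigma$. An event is \emph{likely} if its probability tends to $1$ as $N\to\infty$.

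\smallskip
\emph{The process.} The incidence variety
\[
\cI=\{(Y,p):\Phi(gY,p)=0\}
\]
is a holomorphic vector bundle over $\Gr(M_N)$. Give it the complete K\"ahler metric $N^2(\|dY\|_2^2+\sigma^2\|dz\|_2^2)$, where $dz=p^\perp(dp)p$. At a point of $\cI$, write $D=D(gY,p)$ and $Sy=\Phi(gy,p)$. Both maps take values in the space of lower left blocks, and on that space $C^{-1}\le SS^*\le C$. In the coordinates $(y,w)=(dY,\sigma\,dz)$, the tangent space is
\[
\{(y,w):w=p^\perp wp,\ Sy+\sigma^{-1}Dw=0\}.
\]
Let $\Pi$ be the orthogonal projection onto it from the space of all pairs $(y,w)$, where $w_v\in M_{\alpha_v}(M_N)$, and let $(B,B')$ be a standard complex Brownian motion in that space. Brownian motion $Z_t=(Y_t,p_t)$ on $\cI$ is the solution of the It\^o equations
\begin{equation}\label{eq:sde}
(dY,\sigma\,dz)=\Pi\,d(B,B'),\qquad dp=dz+dz^*+dz\,dz^*-dz^*dz.
\end{equation}
Indeed, the generator of Brownian motion on a K\"ahler manifold is the trace of the complex Hessian, the function $Y$ is holomorphic, and in the graph chart $p(z)=p+z+z^*+zz^*-z^*z+O(\|z\|^3)$.

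To choose $Z_0$, take a complex representation $X^0$ with a regular subrepresentation $p^0$, and regard both over $M_N$. Let $\Xi$ be a standard Gaussian in the space $\{X:\Phi(X,p^0)=0\}$, and let $u=(u_v)$ be Haar unitaries, all independent of one another and of $(B,B')$. Set
\[
p_0=up^0u^*,\qquad Y_0=\lambda g^{-1}u(X^0+\mu\Xi)u^*,
\]
where $uXu^*=(u_{ha}X_au_{ta}^*)$. Fix $\lambda,\mu>0$ small enough that the following event $\Omega$ is likely: $\|Y_0\|\le\delta$, and all singular values of $D(gY_0,p_0)$ are at least $C^{-1}$.

For unit vectors $\xi,\xi'$, the martingale $\langle(Y_t)_a\xi,\xi'\rangle$ has quadratic variation at most $t/N$. In particular, the process does not explode. The exponential martingale inequality, applied to nets of $e^{CN}$ unit vectors, shows that
\[
\sup_{t\le1}\|Y_t\|\le M
\]
is likely, for a constant $M$ independent of $\sigma$.

\smallskip
\emph{The Jacobian along the process.} The orthogonal complement of the fiber $\ker S$ in the tangent space consists of the vectors $(-S^*(SS^*)^{-1}Dz,\sigma z)$. Up to a constant factor, the Riemannian volume is therefore
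\[
d{\rm vol}=\det\big(\sigma^2+D^*(SS^*)^{-1}D\big)\,dY\,dp,
\]
where $dY$ is Lebesgue measure on the fiber and $dp$ is the invariant probability measure. Since $d=d'$, this determinant differs from $\det(\sigma^2+DD^*)$ by a factor between $e^{-CN^2}$ and $e^{CN^2}$.

On $\Omega$, the law of $Z_0$ thus has density at most $e^{CN^2}$ with respect to ${\rm vol}$. The heat semigroup is symmetric and Markovian, so on $\Omega$ the law of every $Z_t$ satisfies the same bound. The set
\[
\{\|Y\|\le M,\ \det(\sigma^2+DD^*)\le e^{-C_1N^2}\}
\]
has volume at most $e^{(C-C_1)N^2}$. For $C_1$ large, independently of $\sigma$, it is likely that $Z_t$ avoids this set. As $\|D\|\le C$ when $\|Y\|\le M$, we conclude that for each $t\in[0,1]$ it is likely that
\begin{equation}\label{eq:log}
\nu(D(gY_t,p_t),s)\le\frac{C}{\log(1/s)},\qquad\sigma\le s\le\tfrac12.
\end{equation}
The compression of $1-\Pi$ to the $y$ coordinates is $S^*(SS^*+\sigma^{-2}DD^*)^{-1}S$. Its trace is at most
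\[
C\,\tau\big(\sigma^2(\sigma^2+DD^*)^{-1}\big)\le C\big(d\sigma+\nu(D,\sqrt\sigma)\big).
\]
By \eqref{eq:sde}, \eqref{eq:log} and the It\^o isometry,
\begin{equation}\label{eq:track}
\limsup_N\ \mathbb E\,\|Y_1-Y_0-B_1\|_2^2\le\frac{C}{\log(1/\sigma)}.
\end{equation}

\smallskip
\emph{The limit algebra.} Form the tracial ultraproduct of the algebras of bounded random $N\times N$ matrices, with traces $\mathbb E\tau$. The $M_N$-valued entries of all the processes above define elements of it, because they are bounded in norm on likely events and their $2$-norms have bounded fourth moments. Let $\cB_t$ be the von Neumann algebra generated by the entries of $g,u,\Xi$ and of $B_{t'},B'_{t'}$ for $t'\le t$. It does not depend on $\sigma$.

The family consisting of $u,\Xi,B'$ and the bridge $(B_t-tB_1)_{t\le1}$ is independent of $B_1$, and its law is invariant under simultaneous unitary conjugation of the entries. Asymptotic freeness \cite{voi1,voi2} gives
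\begin{equation}\label{eq:free}
\cB_1=W^*(g)*W^*(B_1)*\mathcal P
\end{equation}
with $\mathcal P$ embeddable; here $W^*$ denotes the algebra generated by the entries. The normalized traces of polynomials in the generators converge in probability to constants. By approximation, the same holds along $\omega$ for representatives of any element of $\cB_1$.

We claim that the entries of $Z_1$ belong to $\cB_1$. The projection $\Pi$ is the kernel projection of
\[
A(Z):(y,w)\mapsto\big(Sy+\sigma^{-1}D(p^\perp wp),\ w-p^\perp wp\big),
\]
where we write $Dw=(p_{ha}^\perp g_aY_aw_{ta}-w_{ha}g_aY_ap_{ta})_a$. The entries of $A(Z)$ are sums of elementary tensors of polynomials in the entries of $Z$ and $g$, so $A(Z)$ makes sense for arbitrary tuples $Z$. On $\cI$ its nonzero singular values are at least $C^{-1}$. Hence $\Pi=\varphi(A^*A)$ there, for a fixed bounded Lipschitz function $\varphi$, and we use this formula to define $\Pi$ everywhere. Equations \eqref{eq:sde} take the form
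\[
dZ=a(Z)\,dt+b(Z)\,d(B,B').
\]
The real linear map $b$ is obtained directly from $\Pi$. The entries of $a$ are linear combinations of the partial traces ${\rm id}\otimes\tau$ and $\tau\otimes{\rm id}$ of the entries of $\Pi$. Lipschitz functions of selfadjoint matrices are Lipschitz for the Hilbert-Schmidt norm. Thus $a$ and $b$ are bounded, and on norm bounded sets they are Lipschitz for $\|\cdot\|_2$, with constants $C_\sigma$ independent of $N$.

Let $\bar Z_t$ be the entrywise conditional expectation of $Z_t$ onto $\cB_t$, represented by bounded random matrices that are measurable at time $t$. Put $\Delta(t)=\|Z_t-\bar Z_t\|_2^2$, and note that $\Delta(0)=0$. For $t_i=i/m$, the sum
\[
Z_0+\sum_{i<j}\Big(\frac1m\,a(\bar Z_{t_i})+b(\bar Z_{t_i})\big(B_{t_{i+1}}-B_{t_i},\,B'_{t_{i+1}}-B'_{t_i}\big)\Big)
\]
has entries in $L^2(\cB_{t_j})$. To see this, approximate $\varphi$ uniformly by polynomials, control the error by the It\^o isometry, and use the convergence of traces noted above. We compare this sum with $Z_{t_j}$. The Lipschitz bounds and the estimate $\|Z_t-Z_{t'}\|_2^2\le C_\sigma|t-t'|$ give
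\[
\Delta(t_j)\le\frac{C_\sigma}{m}\sum_{i<j}\Big(\Delta(t_i)+\frac1m\Big).
\]
It follows that $\Delta(1)\le e^{C_\sigma}/m$ for every $m$, and the claim is proved.

\smallskip
\emph{Conclusion.} By \eqref{eq:free} and Popa's theorem, $\cB_1$ embeds in $\cN^\omega$ in such a way that $g$ goes to the given tuple and $B_1$ goes to $\Gamma$. Let $Y$ be the image of $Y_0$. For each $\sigma$ we have obtained a pair $(Y_1,p_1)$ over $\cN^\omega$ with $\|Y_1\|\le M$ and $\Phi(gY_1,p_1)=0$. It satisfies \eqref{eq:log} by \eqref{eq:nu}, and $\|Y_1-Y-\Gamma\|_2\to0$ as $\sigma\to0$ by \eqref{eq:track}. The diagonal argument yields a subrepresentation $p$ of $g(\Gamma+Y)$. By \eqref{eq:nu} again, its Jacobian satisfies the bound in \eqref{eq:log} for all $s\in(0,1/2]$. Hence $p$ is regular.
\end{proof}

\section{Transversality}

We assume in this section that $d\le d'$, and keep the normalization of Lebesgue measure from the preceding proof. Fix $M>0$. Let $\Sigma_N(m,\delta)$ be the set of representations $X$ over $M_N$, with $\|X\|\le M$, for which some $p\in\Gr(M_N)$ satisfies
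\[
\|\Phi(X,p)\|_2\le\delta^2,\qquad\nu(D(X,p),\delta)\ge m.
\]
The next lemma is the covering proof of Sard's theorem, with attention paid to the constants.

\begin{lem}\label{lem:sard}
For small $\delta>0$, the volume of $\Sigma_N(m,\delta)$ is at most $(C\delta^{2m})^{N^2}$, where $C$ does not depend on $N$, $m$ or $\delta$.
\end{lem}
\begin{proof}
By Szarek's estimates \cite{sza}, $\Gr(M_N)$ has a $\delta$-net for the operator norm with at most $(C/\delta)^{2dN^2}$ points. Let $X$ and $p$ be as above, and choose $p^0$ in the net within $\delta$ of $p$. Then $p=p^0(z)$ with $\|z\|\le C\delta$. Write $D=D(X,p^0)$. The minimax principle gives $\nu(D,C\delta)\ge m$, and \eqref{eq:chart} gives
\[
\|\Phi(X,p^0)+Dz\|_2\le C\delta^2.
\]
Therefore $\Phi(X,p^0)$ lies in the image of the $\|\cdot\|_2$-unit ball under $C\delta(DD^*+\delta^2)^{1/2}$. This ellipsoid has volume at most $(C\delta^{2d'+2m})^{N^2}$, and it depends only on the diagonal blocks of $X$ relative to $p^0$. Integrate first over the lower left blocks and then over the others, and sum over the net, using $d\le d'$.
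\end{proof}

Let $X$ be a representation over a II$_1$ factor $\cN$. We call $X$ \emph{thick} if there are constants $M,C_0$, integers $N_k\to\infty$, and sets $\mathcal K_k$ of representations over $M_{N_k}$ such that
\begin{enumerate}
\item the elements of $\mathcal K_k$ have norm at most $M$, and $\mathcal K_k$ has volume at least $e^{-C_0N_k^2}$, and
\item for every choice of $X^{(k)}\in\mathcal K_k$, some embedding of $\cN$ in $\prod_\omega M_{N_k}$ makes $X$ isomorphic to $(X^{(k)})$.
\end{enumerate}

\begin{prop}\label{prop:thick}
Every subrepresentation over $\cN^\omega$ of a thick representation is regular. If there is such a subrepresentation, then $(\beta,\gamma)$ is feasible.
\end{prop}
\begin{proof}
With $C$ as in Lemma \ref{lem:sard}, choose small numbers $\delta_j>0$ such that $C\delta_j^{2/j}\le3^{-j}e^{-C_0}$. There is then $X^{(k)}\in\mathcal K_k$ outside all the sets $\Sigma_{N_k}(1/j,\delta_j)$, $j\ge1$. Embed $\cN$ accordingly.

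Let $p$ be a subrepresentation of $X$ over $\cN^\omega$. By the diagonal argument, $X$ has a subrepresentation $p'$ over $\prod_\omega M_{N_k}$ such that $(X,p')$ and $(X,p)$ have the same distribution. The isomorphism carries $p'$ to a subrepresentation of $(X^{(k)})$, which we represent by $p^{(k)}\in\Gr(M_{N_k})$. Since $\lim_\omega\|\Phi(X^{(k)},p^{(k)})\|_2=0$, for each $j$ we have
\[
\nu(D(X^{(k)},p^{(k)}),\delta_j)<1/j
\]
for $\omega$-almost every $k$. Regularity follows from \eqref{eq:nu}. Feasibility follows from the case $j=1$ and Lemma \ref{lem:infeasible}.
\end{proof}

A circular representation whose entries generate $\cN$ is thick. Indeed, let $\mathcal K_k$ consist of the representations of norm at most $M$ whose moments of order at most $k$ are within $1/k$ of the circular ones. For large $M$ and $N_k$, this set has Gaussian measure, and hence volume, at least $1/2$.

Three flags have \emph{finite entropy} if there is a constant $C$ with the following property. For each $k$ there are arbitrarily large $N$ such that, with probability at least $e^{-CN^2}$, three independent uniformly distributed flags in $M_n(M_N)$ reproduce their mixed moments of order at most $k$ to within $1/k$. This is finiteness of the orbital free entropy of Hiai, Miyamoto and Ueda \cite{hmu}. For freely independent flags the probability tends to $1$, and the algebra they generate is the II$_1$ factor of the group $\mathbb Z_n*\mathbb Z_n*\mathbb Z_n$.

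\begin{lem}\label{lem:entropy}
If three flags with finite entropy generate the II$_1$ factor $\cA=M_n(\cN)$, then every injective representation spanning them is thick.
\end{lem}
\begin{proof}
Consider the representations over $M_N$ for which all singular values of each $X_a$ lie in $[1,2]$. This set contains an operator norm ball of radius $1/2$. Comparison with a Gaussian measure of small variance shows that its volume is at least $e^{-CN^2}$. It is invariant under left multiplication of the last arrow of any arm by a unitary. A uniformly chosen element therefore spans three independent uniformly distributed flags.

For suitable $N_k$, let $\mathcal K_k$ be the subset where these flags have the right moments of order at most $k$, to within $1/k$. Then (1) holds. For any $X^{(k)}\in\mathcal K_k$, the flags spanned by $(X^{(k)})$ have the distribution of the given ones, and so define an embedding of $\cA$ in $M_n(\prod_\omega M_{N_k})$. After a unitary conjugation, this embedding fixes the matrix units and comes from an embedding of $\cN$. The two injective representations now span unitarily conjugate triples, which gives (2).
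\end{proof}

\section{Solution of the Intersection Problem}

We return to $\cA=M_n(\cN)$ and to the quiver with three arms.

\begin{lem}\label{lem:flags}
Consider a sequence of triples of flags in $\cA$. Assume that the triple it defines in $\cA^\omega$ is spanned by an injective representation with a regular subrepresentation. Then, for each $\eps>0$, $\omega$-almost every triple in the sequence has an $\eps$-solution.
\end{lem}
\begin{proof}
Span the $k$th triple by a representation $X^{(k)}$ consisting of isometries. Then $(X^{(k)})$ is isomorphic to the representation in the statement. For $\omega$-almost every $k$, Corollary \ref{cor:lift} provides $p\in\Gr(\cN)$ with $\rk\Phi(X^{(k)},p)<\eps$. Let $V$ be the product of the arrows from $j$ to $n$ on the first arm. By telescoping, $\rk(p_n^\perp Vp_j)<\eps$. Since $V$ is an isometry with range projection $E_j$, we get $\tau(p_n\wedge E_j)>\beta_j-\eps$. The other arms are treated in the same way.
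\end{proof}

\begin{thm}\label{thm:generic}
Let $\cA$ be an embeddable II$_1$ factor, and assume that $c_{IJK}>0$. For $\eps>0$, let $\mathcal O_\eps$ be the interior, relative to $\|\cdot\|_2$, of the set of triples of flags that have an $\eps$-solution. Then $\mathcal O_\eps$ is open and dense for the operator norm. Consequently, there is a norm dense $G_\delta$ of triples for which every problem with nonzero coefficient has an $\eps$-solution for every $\eps>0$.
\end{thm}
\begin{proof}
Openness is clear. We first prove density for $\|\cdot\|_2$. Fix flags $\cE,\cF,\cG$ and $\lambda\in(0,1)$. On the last arrow of the first arm, put
\[
g=\sum_{j=1}^n\lambda^j(E_j-E_{j-1}).
\]
Use $\cF$ and $\cG$ in the same way on the other arms, and put $g_a=1$ on all remaining arrows. Choose a circular representation $\Gamma$ over $\cN^\omega$, free from the entries of the three flags. Its matrices have size $(j+1)\times j$, so it is injective by the Marchenko-Pastur law.

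Let $(H_j)$ be the first flag spanned by $\Gamma$. In the Gaussian matrix model this flag is uniformly distributed, so $H_j$ is free from $E_j$, and hence $H_j\wedge E_j^\perp=0$. Thus $H_j$ projects onto the graph of a closed affiliated operator $T$ from the range of $E_j$ to that of $E_j^\perp$. The corresponding projection spanned by $g\Gamma$ projects onto the graph of $gTg^{-1}$. Now
\[
\|gE_j^\perp\|\,\|g^{-1}E_j\|\le\lambda,
\]
so $gTg^{-1}\to0$ in measure as $\lambda\to0$. The flags spanned by $g\Gamma$ therefore converge to $\cE,\cF,\cG$ in $\|\cdot\|_2$.

For fixed $\lambda$ and small $\|Y\|$, the representation $g(\Gamma+Y)$ is injective, and its flags are close to those of $g\Gamma$. By Proposition \ref{prop:bm}, there are thus triples in $\cA^\omega$, arbitrarily close to $(\cE,\cF,\cG)$, that satisfy the hypothesis of Lemma \ref{lem:flags}. Represent one of them by a sequence of triples in $\cA$. Then $\omega$-almost every term lies in $\mathcal O_\eps$. Otherwise we could move $\omega$-almost every term, the $k$th by less than $1/k$, to a triple with no $\eps$-solution, and the new sequence would contradict the lemma. This proves density for $\|\cdot\|_2$.

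Now fix $\delta>0$, and take $(\cE',\cF',\cG')\in\mathcal O_{\eps/2}$ very close to $(\cE,\cF,\cG)$ in $\|\cdot\|_2$. We can write $\cE'=u\cE u^*$ with a unitary $u$ such that $\|u-1\|_2^2<\delta^2\eps/2$. The spectral theorem gives unitaries $v,w$ with
\[
u=wv,\qquad\|v-1\|\le\delta,\qquad\rk(w-1)<\eps/2.
\]
Conjugating a flag by $w^*$ decreases the trace of its intersections with any projection by at most $\rk(w-1)$. Treat the other two flags likewise. The three conjugations define a $\|\cdot\|_2$-isometry of the space of triples, which therefore maps $\mathcal O_{\eps/2}$ into $\mathcal O_\eps$. It carries $\cE'$ to $v\cE v^*$, which is within $2\delta$ of $\cE$ in norm, and similarly for $\cF'$ and $\cG'$. The last assertion follows from Baire's theorem.
\end{proof}

\begin{thm}\label{thm:free}
Assume that the II$_1$ factor $\cA$ is generated by flags $\cE,\cF,\cG$ with finite entropy, for instance by three freely independent flags. The following are equivalent.
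\begin{enumerate}
\item $c_{IJK}>0$.
\item For every $\eps>0$, the flags have an $\eps$-solution in $\cA$.
\item For every $\eps>0$, there is a projection $P\in\cA$ such that $\tau(P)\le r+\eps$ and
\[
\tau(P\wedge E_{i_\ell}),\ \tau(P\wedge F_{j_\ell}),\ \tau(P\wedge G_{k_\ell})\ \ge\ \ell,\qquad\ell=1,\dots,r.
\]
\end{enumerate}
\end{thm}
\begin{proof}
To pass from (2) to (3), join to an $\eps/3r$-solution the missing part of each of the $3r$ intersections. For the converse, replace $P$ by a subprojection of trace $r$.

Let $X$ be an injective representation spanning the flags. It is thick by Lemma \ref{lem:entropy}, and in particular $\cA$ is embeddable. Observe that if a sequence of triples converges to $(\cE,\cF,\cG)$ in $\|\cdot\|_2$, and $P_k$ is a $1/k$-solution for the $k$th triple, then $(P_k)$ is a solution for $\cE,\cF,\cG$ in $\cA^\omega$. Such a sequence exists under (1), by Theorem \ref{thm:generic}, and under (2) we can take it to be constant. In either case $X$ has a subrepresentation over $\cN^\omega$. By Proposition \ref{prop:thick}, this subrepresentation is regular and $(\beta,\gamma)$ is feasible. Feasibility is (1), and Lemma \ref{lem:flags}, applied to the constant sequence, gives (2).
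\end{proof}

\section{Two Examples}

Sections 3--5 apply to other quivers as well. For two vertices joined by $m$ arrows, they determine how much a free circular family expands projections. The answer is the one found by Reineke \cite{rei} for generic matrices.

\begin{thm}\label{thm:circular}
Let $\cM$ be the factor generated by free circular elements $x_1,\dots,x_m$, $m\ge2$, and let $a,b\in(0,1)$. If
\[
mab<a(1-a)+b(1-b),
\]
then there are projections $q,p\in\cM$, with normalized traces $a,b$, such that $px_iq=0$ for all $i$. If the opposite strict inequality holds, there are none.
\end{thm}
\begin{proof}
The projections can always be made smaller, so it suffices to treat rational $a,b$. In the first case, multiply both numbers by $(a+b)/(a^2+b^2+mab)>1$. They remain in $(0,1)$, the inequality becomes an equality, and we need only find $q$ with trace arbitrarily close to the new $a$.

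In either case, let $h$ be a common denominator of $a$ and $b$. On the quiver with $m$ arrows from $1$ to $2$, take $\alpha=(h,h)$ and $\beta=(ha,h-hb)$. Then
\[
d-d'=h^2\big(a(1-a)+b(1-b)-mab\big)\le0.
\]
Let $X$ be a circular representation, and let $\cN$ be generated by its entries. The matrices $X_i$ are free circular elements, free from $M_h$ \cite{voi1}. After rescaling we may identify them with the $x_i$, so that $M_h(\cN)=\cM*M_h$. If $d<d'$, then $(\beta,\gamma)$ is not feasible, and $X$ has no subrepresentation by Proposition \ref{prop:thick}. This proves the second assertion.

Assume that $d=d'$. For this quiver, $\langle\alpha,\alpha\rangle\le0$ and $\langle\beta,\gamma\rangle\ge0$ together imply feasibility \cite[Proposition 3.4]{rei}. Apply Proposition \ref{prop:bm} with $g=1$ and $\Gamma=X$, and let $\delta\to0$. We obtain a subrepresentation of $X$ over $\cN^\omega$, which is regular by Proposition \ref{prop:thick}.

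By Popa's theorem, the inclusion $\cM\subset\cM^\omega$ extends to $M_h(\cN)$. Write $\cM=M_h(\cN_1)$. After conjugation by a unitary $(u_k)\in\cM^\omega$, this extension comes from an embedding of $\cN$ in $\cN_1^\omega$, and it carries $X_i$ to $(u_kx_iu_k^*)$. By the diagonal argument, the image of $X$ has a regular subrepresentation over $\cN_1^\omega$. Corollary \ref{cor:lift} then gives projections $p_1,p_2\in\cM$, of normalized traces $a$ and $1-b$, for which $\sum_i\rk(p_2^\perp x_ip_1)$ is as small as we wish. Take $p=p_2^\perp$, and let $q$ be the largest projection under $p_1$ annihilated by every $px_i$.
\end{proof}

We conclude by recording why exact solutions can fail to exist. This combines the connection with invariant subspaces from \cite{cd,bcdlt} with the counterexamples of \cite{oai,chan}. Let $n=6$ and $I=J=K=\{2,4,6\}$, so that $c_{IJK}=2$. Let $\cA$ have separable predual, and write $\cA=M_3(\mathcal D)$. By \cite[Theorem 1.1]{chan}, some $T\in\mathcal D$ has no invariant projection in $\mathcal D$ other than $0$ and $1$. Choose flags in which $E_2,F_2,G_2$ are the three coordinate projections, while $E_4,F_4,G_4$ have ranges
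\[
\{(\xi,\zeta,\zeta)\},\qquad\{(\xi,\zeta,\xi)\},\qquad\{(\xi,T\xi,\zeta)\}.
\]
If $P$ were a solution, the conditions with $\ell=1$ would force $P=q_1\oplus q_2\oplus q_3$, where each $q_i\in\mathcal D$ has half the trace of the unit. The conditions on $E_4$ and $F_4$ would give $q_1=q_2=q_3$, and the condition on $G_4$ would make this projection invariant for $T$. Hence these flags have no solution.

\begin{thebibliography}{99}

\bibitem{bp} C. Beltr\'an and L. M. Pardo, \emph{Fast linear homotopy to find approximate zeros of polynomial systems}, Found. Comput. Math. \textbf{11} (2011).

\bibitem{bcdlt} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010); arXiv:0805.4817.

\bibitem{blt} H. Bercovici, W. S. Li and D. Timotin, \emph{A family of reductions for Schubert intersection problems}, arXiv:0909.0908.

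\bibitem{chan} T.-K. Chan, \emph{A negative answer to the relative invariant subspace problem for type II and III factors}, arXiv:2612.20029.

\bibitem{cd} B. Collins and K. Dykema, \emph{On a reduction procedure for Horn inequalities in finite von Neumann algebras}, Oper. Matrices \textbf{3} (2009).

\bibitem{hs} U. Haagerup and H. Schultz, \emph{Invariant subspaces for operators in a general II$_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009).

\bibitem{hmu} F. Hiai, T. Miyamoto and Y. Ueda, \emph{Orbital approach to microstate free entropy}, Internat. J. Math. \textbf{20} (2009).

\bibitem{jekel} D. Jekel, \emph{An elementary approach to free entropy theory for convex potentials}, Anal. PDE \textbf{13} (2020).

\bibitem{kleiman} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem{oai} OpenAI, \emph{Invariant-projection counterexamples for every irrational rotation}, preprint, 2026, github.com/openai/math.

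\bibitem{popa} S. Popa, \emph{Free-independent sequences in type II$_1$ factors and related problems}, Ast\'erisque \textbf{232} (1995).

\bibitem{rei} M. Reineke, \emph{Dimension expanders via quiver representations}, arXiv:2202.07334.

\bibitem{scho} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992).

\bibitem{sza} S. J. Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. \textbf{43} (1998).

\bibitem{voi1} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. \textbf{104} (1991).

\bibitem{voi2} D. Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Internat. Math. Res. Notices (1998), no.~1.

\end{thebibliography}

\end{document}
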